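# Exact phase diagram of trapped spin- and mass-imbalanced unitary Fermi gases in the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature phase diagram of a harmonically trapped unitary Fermi mixture in the local density approximation, for arbitrary masses, trap frequencies and populations. No model of the polarized phases is used. There are at most three critical polarizations for the presence of a fully paired core or shell, and we give an exact expression for each. If the uniform gas has a first-order transition, the critical polarization of the core cannot decrease continuously to zero. It jumps from the uniform Chandrasekhar–Clogston value to zero and then continues with the exponent 5/2. The critical line is strictly monotonic in the trap-frequency ratio, obeys a sum rule containing the Bertsch parameter, and, together with the critical field, determines the polarized equation of state. For equal frequencies we prove two-sided bounds on the critical mass ratio. With published thermodynamic data they place it between 1.3 and 3.7.

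## I. Introduction

Resonantly interacting Fermi gases are a testing ground for theories of pairing, because their interactions, populations and confinement can be adjusted separately [1]. Heteronuclear mixtures such as Dy–K add the mass ratio to these parameters [2]. At unitarity the interaction provides no length scale. The zero-temperature phases of a large trapped cloud then depend on three numbers: the polarization $P$, the mass imbalance $\bar m$, and the ratio $\alpha$ of the trap frequencies.

Such clouds are usually described in the local density approximation (LDA), which takes the uniform equation of state as input. For unequal masses this input is poorly known, and previous studies have relied on particular approximations.

- Mean-field theory predicts that the superfluid can form a shell around a normal core [3–5].
- Bausmerth, Recati and Stringari [6] used a polaron-based equation of state. They represented the cloud by a straight line in the plane of chemical potentials, obtained the criterion for a shell, and estimated a critical mass ratio of 1.95 for equal frequencies. Theirs is the work closest to ours.
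- Gezerlis *et al.* [7] computed Monte Carlo shell profiles at mass ratio 6.5.
- Pini *et al.* [8] computed the finite-temperature onset of superfluidity at the trap center in a self-consistent $t$-matrix approach.

Braun *et al.* [9] studied the $(P,\bar m)$ plane with a density functional modeled on Ref. [10]. They found a critical line $P_{c,<}$ that tends to zero at $\bar m\approx-0.08$. From symmetry they conjectured a second line $P_{c,>}$, which their functional does not produce, and suggested that it tends to one as $\bar m\to1$. They left the shape of this line and the position of its end point open.

In this work we solve the LDA problem for every admissible equation of state. We start from the convexity constraints that Bulgac and Forbes [11] and Chevy [12] derived for equal masses and traps. We establish the second line and its conjectured limit, and we show that the first line ends in a jump. The existence of shells and the criterion for them are due to the works above. To our knowledge, the model-independent critical lines, their singularities, the slope and sum rules, the inversion theorem and the mass-ratio bounds are new.

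Section II sets up the uniform and the trapped problem, Sec. III contains the results, and Sec. IV summarizes them. Two appendices supply the technical proofs.

## II. Formalism

### A. Uniform system

We set $\hbar=1$ and use the conventions of Ref. [9]:

$$
\frac1{2m_{\uparrow,\downarrow}}=1\pm\bar m,\qquad \mu_{\uparrow,\downarrow}=\mu\pm h,\qquad \bar h=\frac h\mu .
$$

For $\bar m>0$ the $\downarrow$ atoms are the heavy ones. Let $\mathcal E(n_\uparrow,n_\downarrow)$ be the ground-state energy density, with phase separation allowed. We assume:

**(H1)** $\mathcal E$ is continuous, convex, homogeneous of degree $5/3$, and positive for nonzero density.

**(H2)** $\mathcal E$ does not exceed the energy density of the free mixture, and equals it when one species is absent.

These conditions express stability, scale invariance and attraction between unlike atoms. The pressure is

$$
p=\max_{n_\uparrow,n_\downarrow\ge0}\,[\mu_\uparrow n_\uparrow+\mu_\downarrow n_\downarrow-\mathcal E], \tag{1}
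$$

and the maximizers are the equilibrium densities. The Bertsch parameter $\xi=\xi(\bar m)$ is defined by $\mathcal E(n,n)=\frac65\xi(6\pi^2n)^{2/3}n$. Using free and balanced states in Eq. (1) gives

$$
p\ge p_0=\frac1{15\pi^2}\left[\frac{(\mu_\uparrow)_+^{5/2}}{(1+\bar m)^{3/2}}+\frac{(\mu_\downarrow)_+^{5/2}}{(1-\bar m)^{3/2}}\right],\qquad
p\ge p_S=\frac{2\,(\mu)_+^{5/2}}{15\pi^2\,\xi^{3/2}}, \tag{2}
$$

where $(a)_+=\max(a,0)$.

We call a state *paired* if $n_\uparrow=n_\downarrow>0$. Paired states occur exactly where $\mu>0$ and $p=p_S$. This is a closed interval $\bar h_-\le\bar h\le\bar h_+$, which we call the *window*. Our third assumption is that the balanced superfluid withstands a small Zeeman field:

**(H3)** $\bar h_-<\bar h_+$.

Nothing is assumed about the nature or number of the polarized phases. They may include Larkin–Ovchinnikov states or polarized superfluids.

For $\mu_\uparrow>0$ we put $y=\mu_\downarrow/\mu_\uparrow$ and write, following Ref. [11],

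$$
p=\tfrac25c\,\mu_\uparrow^{5/2}\phi(y),\qquad n_\sigma=c\,\mu_\uparrow^{3/2}\nu_\sigma(y),\qquad
\nu_\downarrow=\tfrac25\phi',\qquad \nu_\uparrow=\phi-y\nu_\downarrow, \tag{3}
$$

with $c^{-1}=6\pi^2(1+\bar m)^{3/2}$. In the window,

$$
\phi(y)=(1+y)^{5/2}\left(\frac{1+\bar m}{2\xi}\right)^{3/2}. \tag{4}
$$

Appendix A proves the following facts:

- $\phi$ is nondecreasing, with $\phi(-\infty)=1$.
- $\nu_\uparrow>0$, and both $\nu_\sigma$ are bounded on every half-line $y\le z$.
- The concentration $x(y)=\nu_\downarrow/\nu_\uparrow$ is nondecreasing, with $x(-\infty)=0$.

The polarization $\Pi(\bar h)=(n_\uparrow-n_\downarrow)/(n_\uparrow+n_\downarrow)$ of the uniform gas is therefore nondecreasing. It is negative below the window and positive above it. Its limits at the edges,

$$
P_\pm^*=\Pi(\bar h_\pm\pm0),
$$

are the Chandrasekhar–Clogston polarizations of the uniform gas. They are nonzero when the transitions are of first order. For $\bar h_\pm>-1$ we write $y_\pm=(1-\bar h_\pm)/(1+\bar h_\pm)$, so that $y_+<y_-$.

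### B. Trapped system

The potentials are $V_\sigma=k_\sigma r^2$ with $k_\sigma=m_\sigma\omega_\sigma^2/2$. Anisotropic traps with the same aspect ratios for both species reduce to this case by a rescaling of the coordinates. With $\alpha=\omega_\downarrow/\omega_\uparrow$ we define

$$
q=\frac{k_\downarrow}{k_\uparrow}=\alpha^2\,\frac{1+\bar m}{1-\bar m},\qquad \bar k=\frac{1-q}{1+q}. \tag{5}
$$

Equal frequencies correspond to $\bar k=-\bar m$.

We minimize

$$
E=\int d^3r\,\big[\mathcal E(n_\uparrow,n_\downarrow)+V_\uparrow n_\uparrow+V_\downarrow n_\downarrow\big]
$$

at fixed $N_\uparrow,N_\downarrow>0$, with $P=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow)$. No spatial order of the phases is imposed. For any constants $\mu_\sigma^0$, Eq. (1) gives

$$
E\ge\sum_\sigma\mu_\sigma^0N_\sigma-\int d^3r\;p(\mu^0_\uparrow-V_\uparrow,\mu^0_\downarrow-V_\downarrow). \tag{6}
$$

Equality holds exactly when the densities are equilibrium densities for $\mu_\sigma^0-V_\sigma(r)$ almost everywhere. If one such profile has the prescribed atom numbers, it is a global minimizer, and all minimizers have the same local chemical potentials. There are three families of such profiles.

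*Clouds with an $\uparrow$ rim.* Let $\mu_\uparrow^0>0$ and $z=\mu_\downarrow^0/\mu_\uparrow^0<q$. The cloud has radius $R=(\mu_\uparrow^0/k_\uparrow)^{1/2}$. With $t=r^2/R^2$,

$$
y(t)=\frac{z-qt}{1-t},\qquad t=\frac{z-y}{q-y},\qquad 1-t=\frac{q-z}{q-y}. \tag{7}
$$

Thus $y$ decreases strictly from $z$ at the center to $-\infty$ at the edge. The atom numbers are $N_\sigma=2\pi cR^3(\mu_\uparrow^0)^{3/2}M_\sigma$, where

$$
M_\sigma(z,q)=\int_0^1\nu_\sigma(y(t))\,(1-t)^{3/2}t^{1/2}\,dt
=(q-z)^{5/2}\int_{-\infty}^z\nu_\sigma(y)\,\frac{(z-y)^{1/2}}{(q-y)^4}\,dy. \tag{8}
$$

We write $X(z,q)=M_\downarrow/M_\uparrow=N_\downarrow/N_\uparrow$.

*Clouds with a $\downarrow$ rim.* These follow by exchanging the species. We call this operation the mirror map.

*Clouds of constant composition.* For $z=q$ one has $y=q$ everywhere. Any ratio $N_\downarrow/N_\uparrow$ in $[x(q-0),x(q+0)]$ can be realized in this way. An example appears in Ref. [6].

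**Lemma.** *$X(z,q)$ is continuous for $z<q$. Where it is nonzero, it increases strictly with $z$, decreases strictly with $q$, and is smaller than $x(z-0)$. Its limits are*

$$
X\to0\ \ (z\to-\infty),\qquad X\to x(q-0)\ \ (z\uparrow q),\qquad X\to x(z-0)\ \ (q\downarrow z).
$$

The proof is in Appendix B. By the Lemma, the three families cover each ratio $N_\downarrow/N_\uparrow\in(0,\infty)$ with exactly one direction of $(\mu_\uparrow^0,\mu_\downarrow^0)$. The total atom number is then fixed by scaling. We have thus found all ground states.

Let $\mathcal P(\bar h,\bar k)$ be the polarization of the cloud whose central field is $\bar h$. For $\bar h>\bar k$,

$$
\mathcal P(\bar h,\bar k)=\frac{1-X(z,q)}{1+X(z,q)},\qquad z=\frac{1-\bar h}{1+\bar h}. \tag{9}
$$

For $\bar h<\bar k$ it is given by the mirror map.

## III. Results

### A. Mass-balanced case

We begin with an example, which none of the general proofs uses. Reference [13] describes the equal-mass normal phase by

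$$
\phi=1+b\,(y-\eta)_+^{5/2}\qquad(y\le y_+),
$$

with $\eta=-0.615$, $b=1.20^{3/2}$ and $y_+=0.065$. Then $\nu_\downarrow=b(y-\eta)_+^{3/2}$ and $\nu_\uparrow=1-\eta\nu_\downarrow$. Since $\int_0^1(1-t)^{3/2}t^{1/2}dt=\pi/16$, Eq. (8) gives

$$
X(y_+,q)=\frac{\theta}{1-\eta\theta},\qquad \theta=\frac{b\,(y_+-\eta)^3}{(q-\eta)^{3/2}},\qquad q=\alpha^2. \tag{10}
$$

The critical polarization is 0.70 at $\alpha=1$ and 0.44 at $\alpha=1/2$. As $\alpha\downarrow\sqrt{y_+}\approx0.25$ it tends to 0.33, which is the uniform value $P_+^*$ of this equation of state. We now show that the line always ends in this way.

### B. Mass- and spin-imbalanced case

#### 1. Paired regions in the phase diagram

**Result 1.** *Let $P_\pm=\mathcal P(\bar h_\pm,\bar k)$. The ground state contains a paired region exactly in the following cases, and this region is a single ball or a single shell.*

| Case | Ordering | Paired core | Paired shell |
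|---|---|---|---|
| (i) $\bar h_-<\bar k<\bar h_+$ | $P_-<0<P_+$ | $P_-<P<P_+$ | never |
| (ii) $\bar k<\bar h_-$ | $P_s<0<P_-<P_+$ | $P_-\le P<P_+$ | $P_s<P<P_-$ |
| (iii) $\bar k>\bar h_+$ | $P_-<P_+<0<P_s$ | $P_-<P\le P_+$ | $P_+<P<P_s$ |

*The third line is the polarization of the uniform gas at the field $\bar k$:*

$$
P_s=\Pi(\bar k+0)\ \text{ in case (ii)},\qquad P_s=\Pi(\bar k-0)\ \text{ in case (iii)}. \tag{11}
$$

*Moreover,*

$$
P_+\ge P_+^*\ \text{ if }\bar k<\bar h_+,\qquad P_+<0\ \text{ if }\bar k>\bar h_+, \tag{12}
$$

*and the mirror statement holds for $P_-$.*

*Proof.* Consider case (ii), in which $y_+<y_-<q$. In clouds of constant composition or with a $\downarrow$ rim, every point has $\bar h\le\bar k<\bar h_-$ or $\mu\le0$. Such clouds contain no paired region.

In a cloud with an $\uparrow$ rim, $y$ decreases strictly from $z$. There is therefore no paired region for $z\le y_+$, a paired ball for $y_+<z\le y_-$, and a paired shell for $y_-<z<q$. The Lemma maps these intervals monotonically onto the stated intervals of $P$. Its limit $z\uparrow q$ gives Eq. (11), and $P_s<0$ because $\bar k$ lies below the window. Finally, $P_->0$ because $x\le1$ for $y<y_-$ and $x<1$ for $y<y_+$. Case (iii) is the mirror image.

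In case (i) the cloud of constant composition is entirely paired and has $P=0$. A cloud with an $\uparrow$ rim has a paired region exactly when $y_+<z<q$, and this region contains the center. Since $x(q-0)=1$, these clouds cover $0<P<P_+$. The mirror map covers $P_-<P<0$.

The first inequality in Eq. (12) is $X(y_+,q)\le x(y_+-0)$. The second belongs to case (iii). ∎

The boundary between cases (i) and (ii) is the shell criterion of Ref. [6]. Exactly at $\bar k=\bar h_+$ and for $0<P<P_+^*$, the phases can coexist at every radius, and the LDA does not fix their arrangement.

By Eq. (7), the shell in case (ii) occupies

$$
\frac{z-y_-}{q-y_-}<\frac{r^2}{R^2}<\frac{z-y_+}{q-y_+}.
$$

It separates from the center at $P=P_-$ and leaves through the edge of the cloud at $P=P_s$.

#### 2. Critical polarization as a function of trap asymmetry

**Result 2.** *Fix $\bar m$.*

*(a) Both $P_\pm$ increase strictly with $\alpha$ wherever $|P_\pm|<1$. For $\bar k<\bar h_\pm$,*

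$$
\alpha\frac{dP_\pm}{d\alpha}=4(1-P_\pm^2)\,\frac{q}{q-y_\pm}\,
\frac{\langle r^2\rangle_\uparrow-\langle r^2\rangle_\downarrow}{R^2}, \tag{13}
$$

*where the mean-square radii are those of the critical cloud.*

*(b) Let $|\bar h_-|<1$. As $\bar k\uparrow\bar h_-$,*

$$
P_-=\frac{8J}{\pi\nu_S}\,(q-y_-)^{5/2}\,[1+o(1)],\qquad
J=\int_{-\infty}^{y_+}\frac{\nu_\uparrow-\nu_\downarrow}{(y_--y)^{7/2}}\,dy>0, \tag{14}
$$

*with $\nu_S=\phi(y_-)/(1+y_-)$. The mirror statement holds for $P_+$ as $\bar k\downarrow\bar h_+$.*

*(c) Let $|\bar h_+|<1$. Then*

$$
\lim_{\bar k\uparrow\bar h_+}P_+=\lim_{\bar k\downarrow\bar h_+}P_s=P_+^*,\qquad
\lim_{\bar k\downarrow\bar h_+}P_+=0. \tag{15}
$$

*Proof.* (a) Monotonicity on each branch follows from the Lemma and the mirror map. Monotonicity across $\bar k=\bar h_\pm$ follows from Eq. (12). Differentiating the second form of Eq. (8) and using Eq. (7) gives

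$$
\partial_q\ln X=-4\left[\Big\langle\frac1{q-y}\Big\rangle_{\!\downarrow}-\Big\langle\frac1{q-y}\Big\rangle_{\!\uparrow}\right]
=-\frac4{q-z}\big[\langle t\rangle_\uparrow-\langle t\rangle_\downarrow\big],
$$

where $\langle\cdot\rangle_\sigma$ is the average over the atoms of species $\sigma$. Equation (13) follows from $dP=-\frac12(1-P^2)\,d\ln X$ and $\alpha\,dq/d\alpha=2q$.

(b) Put $z=y_-$. The difference $\nu_\uparrow-\nu_\downarrow$ vanishes on $(y_+,y_-)$ and is positive and bounded below $y_+$. Dominated convergence in the second form of Eq. (8) gives

$$
(q-y_-)^{-5/2}(M_\uparrow-M_\downarrow)\to J .
$$

The first form, with Eq. (4), gives $M_\sigma\to\pi\nu_S/16$. Equation (14) is the ratio $(M_\uparrow-M_\downarrow)/(M_\uparrow+M_\downarrow)$.

(c) The three limits follow, in order, from the last limit in the Lemma, from Eq. (11), and from the mirror image of (b). ∎

Part (a) proves, for every equation of state, the trend found numerically in Ref. [9].

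Part (c) shows that the critical polarization of the core jumps by exactly $P_+^*$. The largest polarization at which any paired region exists is $P_+$ on one side of the jump and $P_s$ on the other. This threshold is continuous at $\bar k=\bar h_+$ and has its minimum $P_+^*$ there. No choice of trap frequencies lowers it below the uniform value.

#### 3. Sum rule and reconstruction of the equation of state

**Result 3.** *Let $\bar h_+>-1$ and write $X_c(q)=X(y_+,q)=(1-P_+)/(1+P_+)$. Then*

$$
\int_{y_+}^\infty\frac{X_c(q)\,dq}{1+qX_c(q)}=5\ln(1+y_+)-3\ln\frac{2\xi}{1+\bar m}. \tag{16}
$$

*Furthermore, $y_+$ and the values of $X_c$ on any open interval of $q>y_+$ determine $\phi(y)$ for all $y\le y_+$.*

For $y_+\ge0$ the integral runs over physical traps only, and its lower limit is the position of the jump. For $y_+<0$ the values at $q\le0$ are defined by Eq. (8).

*Proof.* For fixed $z$ define

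$$
Q(q)=\int_0^1\phi(y(t))\,(1-t)^{5/2}t^{-1/2}\,dt
=s^{7/2}\int_0^\infty\frac{\phi(z-v)}{v^{1/2}(s+v)^4}\,dv,\qquad s=q-z. \tag{17}
$$

Since $\partial_qy=-t/(1-t)$, we have $Q'=-\frac52M_\downarrow$. Equations (3) and (7) also give

$$
\frac d{dt}\big[(1-t)^{5/2}\phi(y(t))\big]=-\tfrac52(1-t)^{3/2}(\nu_\uparrow+q\nu_\downarrow).
$$

This is the Gibbs–Duhem relation along the cloud, which also underlies the imaging method of Ref. [14]. An integration by parts yields $Q=5(M_\uparrow+qM_\downarrow)$. Hence $1+qX>0$ and

$$
\frac{Q'}{Q}=-\frac{X}{2(1+qX)}. \tag{18}
$$

By dominated convergence, $Q\to5\pi/16$ as $q\to\infty$, and $Q\to(5\pi/16)\,\phi(z)$ as $q\downarrow z$. Integrating Eq. (18) gives

$$
\int_z^\infty\frac{X(z,q)\,dq}{1+qX(z,q)}=2\ln\phi(z). \tag{19}
$$

Setting $z=y_+$ and using Eq. (4) proves Eq. (16).

By Eq. (8), $X_c$ is real analytic for $q>y_+$, so its values on an interval determine it on this whole half-line. Equation (18) and $Q(\infty)=5\pi/16$ then determine $Q$. Now insert

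$$
(s+v)^{-4}=\tfrac16\int_0^\infty\tau^3e^{-(s+v)\tau}\,d\tau
$$

into Eq. (17). This shows that $s^{-7/2}Q$ is the Laplace transform of $\tau^3L(\tau)/6$, where $L$ is the Laplace transform of $v^{-1/2}\phi(y_+-v)$. All integrals converge because $\phi$ is bounded on this range. Two applications of the uniqueness theorem for Laplace transforms [15] determine $\phi$. ∎

As a check, Eq. (10) gives $2\ln[1+b(y_+-\eta)^{5/2}]\approx0.813$ for the integral in Eq. (16). This corresponds to $\xi\approx0.42$, the value used in Ref. [13].

The sum rule involves only ratios of atom numbers and of trap strengths. The reconstruction is a uniqueness statement, and we make no claim about its stability against noise.

#### 4. Critical mass imbalance for equal frequencies

We now set $\alpha=1$, so that $\bar k=-\bar m$. To compare different masses we use one more property:

**(H4)** $p(\mu,h,\bar m)$ is jointly convex and invariant under $(h,\bar m)\to(-h,-\bar m)$.

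This property is inherited from the Hamiltonian. In our units the reduced mass is fixed, so the resonant bare coupling on a lattice does not depend on $\bar m$. The grand-canonical Hamiltonian is then affine in $(\mu,h,\bar m)$, and its lowest eigenvalue is concave. Concavity survives the thermodynamic and continuum limits wherever they exist.

It follows that $p_S=\min_hp$ is convex and even in $\bar m$. Hence $\xi$ is nonincreasing in $|\bar m|$.

**Result 4.** *Assume (H1)–(H4) for $|\bar m|\le\bar m_1$, and define*

$$
\bar h_c=\bar h_+(0),\qquad \rho_1=\left[\frac{\xi(\bar m_1)}{\xi(0)}\right]^{3/5},\qquad
\Lambda=2^{2/5}\left[\frac{1+\bar m_1}{\xi(0)}\right]^{3/5}.
$$

*(a) Case (i) holds if $|P_\pm^*(\bar m)|\ge P_0>0$ and*

$$
|\bar m|<\frac{\bar m_1\bar h_c}{\bar m_1+\bar h_c+\Lambda-\rho_1+(1-\rho_1)/P_0}. \tag{20}
$$

*(b) Case (ii) holds at $\bar m>0$, and case (iii) at $-\bar m$, if*

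$$
\xi(\bar m)^{3/2}>\frac{(1-\bar m^2)^{3/2}}{1+6\bar m^2+\bar m^4}. \tag{21}
$$

*(c) If $\xi$ is independent of $\bar m$, as assumed in Refs. [6, 9], the values of $\bar m$ for which $\bar k$ lies in the window form a single interval, symmetric about zero.*

*Proof.* (a) By symmetry we may take $\bar m=\lambda\bar m_1$ with $0\le\lambda\le1$. Let $p_*$ be the paired pressure at $\mu=1$ and $\bar m=0$. The points $(\mu,h,\bar m)=(1,\pm\bar h_c,0)$ have pressure $p_*$. So does $(\rho_1,h_1,\bar m_1)$, for any $h_1/\rho_1$ in the window at $\bar m_1$. At this last point, $p_*\ge p_0$ implies $\rho_1+|h_1|\le\Lambda$.

By (H4), the pressure at mass imbalance $\bar m$ is at most $p_*$ at the two points

$$
\mu'=1-\lambda(1-\rho_1),\qquad h'_\pm=\pm(1-\lambda)\bar h_c+\lambda h_1 .
$$

Put $\rho=[\xi(\bar m)/\xi(0)]^{3/5}\le1$. The window edges $(\mu,h)=(\rho,\rho\bar h_\pm)$ have pressure $p_*$ and admit equilibrium states of polarization $P_\pm^*$. Using these states as trial densities in Eq. (1) at $(\mu',h'_\pm)$ gives

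$$
(\mu'-\rho)+P_\pm^*\,(h'_\pm-\rho\bar h_\pm)\le0 .
$$

Since $\rho-\mu'\le\lambda(1-\rho_1)$, it follows that

$$
\pm\rho\,\bar h_\pm\ \ge\ (1-\lambda)\bar h_c-\lambda(\Lambda-\rho_1)-\lambda\,\frac{1-\rho_1}{P_0}.
$$

Under condition (20) the right-hand side exceeds $\bar m$. As $\rho\le1$, we obtain $\bar h_-<-\bar m<\bar h_+$.

(b) The set of $\bar h$ with $p_0\le p_S$ is an interval, because $p_0$ is convex in $h$. It contains the window by Eq. (2). It therefore also contains $\bar h=\bar m$, where the free densities are equal and $p_0$ is smallest. At $\bar h=-\bar m$,

$$
\frac{p_0}{p_S}=\xi^{3/2}\,\frac{1+6\bar m^2+\bar m^4}{(1-\bar m^2)^{3/2}}>1 .
$$

The whole interval thus lies above $-\bar m$, so $\bar k<\bar h_-$.

(c) For constant $\xi$, the paired region of the $(\bar h,\bar m)$ plane is a sublevel set of the convex function $p(1,\bar h,\bar m)$. It is convex and symmetric about the origin, and so is its intersection with the line $\bar h=-\bar m$. ∎

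To obtain numbers we take $\bar m_1=11/15$, which is mass ratio 6.5, and the following inputs.

| Input | Published values |
|---|---|
| $\bar h_c\ge0.84$ | $y_+=0.065(20)$ [13] and $0.03(2)$ [16] |
| $\xi(0)\ge0.36$ | $0.376(4)$ [17] |
| $\xi(\bar m_1)\ge0.9\,\xi(0)$ | $0.390(5)$, against $0.41(1)$ for equal masses [7] |
| $P_0=0.2$, i.e. coexisting concentration at most $2/3$ | $0.44$ for equal masses [18]; $0.49(5)$ and $0.02(2)$ at $\bar m_1$ [7] |

These inputs are assumptions supported by data. In particular, the fixed-node energies of Ref. [7] are upper bounds, and the last row is applied at intermediate masses.

They give $\rho_1>0.938$ and $\Lambda<3.39$, so the right-hand side of Eq. (20) exceeds 0.14. They also give $\xi^{3/2}>0.184$ for $|\bar m|\le\bar m_1$. The right-hand side of Eq. (21) decreases with $\bar m$ and is below 0.182 at $\bar m=0.57$. The mass imbalance $\bar m_c$ at which case (i) first fails therefore satisfies

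$$
0.14<\bar m_c\le0.57,\qquad\text{that is,}\qquad 1.3<\frac{m_{\rm heavy}}{m_{\rm light}}<3.7 . \tag{22}
$$

This excludes the value 0.08 of Ref. [9], which its authors regarded as unreliable. It is consistent with the model estimate $\bar m_c\approx0.32$ of Ref. [6].

We can now compare the two phase diagrams. The line $P_{c,<}$ of Ref. [9] is our $P_+$, and the conjectured line $P_{c,>}$ is $P_-$ in case (ii). The functional of Ref. [9] describes only an $\uparrow$-rich normal phase surrounding a core. It thus omits the edge $\bar h_-$, which produces the second line.

By Eq. (12), $P_+$ never takes a value in $(0,P_+^*)$. It cannot fall continuously to zero as $\bar m$ is varied while the transition keeps a finite strength. On the far side of the jump, in case (iii), a paired shell persists for $0\le P<P_s$.

#### 5. Phase structure at large mass asymmetry

**Result 5.** *In case (ii),*

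$$
1-P_-\le\frac{2\,(1+|y_-|)\,[\phi(y_-)^2-1]}{q-y_-}. \tag{23}
$$

*If $\alpha=1$ and $\xi$ stays bounded away from zero, then $1-P_\pm=O(1-\bar m)$ as $\bar m\to1$.*

*Proof.* Put $z=y_-$ and $X=X(z,q)\le1$. By the Lemma, $X(z,q')\ge X$ for $z<q'\le q$. Restricting the integral in Eq. (19) to this range gives

$$
\ln\frac{1+qX}{1+zX}\le2\ln\phi(z).
$$

Hence $(q-z)X\le(1+|z|)[\phi(z)^2-1]$. Equation (23) follows from $1-P_-\le2X$.

In the window, $p_S\ge p_0$ implies

$$
1-\bar h_-\le2^{2/5}\left[\frac{1-\bar m}{\xi}\right]^{3/5},
$$

and the right-hand side tends to zero as $\bar m\to1$. Thus case (ii) applies, and $y_-$ and $\phi(y_-)$ remain bounded. Since $q=(1+\bar m)/(1-\bar m)$ and $P_-<P_+\le1$, the claim follows. ∎

This proves the limit $P_{c,>}\to1$ suggested in Ref. [9], for every stable equation of state with a mass-independent Bertsch parameter, as assumed there. For the physical zero-range gas the limit is formal, since the Efimov effect violates (H1) above mass ratio 13.6 [19]. Equation (23) itself applies to any stable mixture and any frequency ratio in case (ii).

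## IV. Summary

We have found all LDA ground states of a trapped unitary Fermi mixture, assuming only convexity, scale invariance, attraction and a paired window of finite width. The phase diagram has two core lines $P_\pm$ and, when the trap asymmetry lies outside the window, a shell line $P_s$.

Each core line jumps by the uniform Chandrasekhar–Clogston polarization when the trap asymmetry crosses the corresponding critical field. It then continues with the exponent 5/2. The slope rule (13) and the sum rule (16) can be tested without a theory of the normal phase. The shell line gives the uniform equation of state directly, through Eq. (11).

These results hold at zero temperature and within the LDA. We expect surface tension to round the jump in a finite cloud, and we have not calculated this effect. Numerical values of the lines at unequal masses still require the equation of state as input to Eq. (8). The interval (22) depends on the data listed above it, and it could be narrowed by computing the window edges at one intermediate mass ratio.

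## Appendix A: Properties of the uniform equation of state

By (H1), $p$ is finite, convex, nondecreasing in each chemical potential, and homogeneous of degree $5/2$. It vanishes exactly when $\mu_\uparrow,\mu_\downarrow\le0$.

*The window.* A nonzero balanced state maximizes Eq. (1) exactly when $\mu>0$ and $p=p_S$. At fixed $\mu$ this set of $h$ is a closed interval, because $p$ is convex and $p\ge p_S$. It is bounded because $p\ge p_0$. It is nonempty because $\mathcal E$ has a supporting plane at $(n,n)$. The slope $\partial_hp=n_\uparrow-n_\downarrow$ is negative below the interval, zero inside it, and positive above it.

*The function $\phi$.* Up to a constant, $p^{2/5}$ is the gauge function of the convex set $\{p\le1\}$. Hence $f=\phi^{2/5}$ is convex and nondecreasing, and $f\ge1$ by Eq. (2). As $y\to-\infty$ at fixed $\mu_\uparrow$, the maximizers in Eq. (1) stay bounded and $n_\downarrow\to0$. Continuity of $\mathcal E$ and (H2) give $f\to1$, and therefore $f'\to0$.

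*The densities.* In terms of $f$,

$$
\nu_\downarrow=f^{3/2}f',\qquad \nu_\uparrow=f^{3/2}(f-yf').
$$

One-sided derivatives are used at the kinks, of which there are at most countably many. A maximizer with $n_\uparrow=0$ would have the pressure of the free $\downarrow$ gas. For $\mu_\uparrow>0$ this contradicts $p\ge p_0$, so $\nu_\uparrow>0$.

For $y\le0$, convexity gives $0\le-yf'(y)\le f(0)-f(y)$. Both $\nu_\sigma$ are therefore bounded on every half-line $y\le z$. For $y\le0$ we also have $x\le f'$, which gives $x(-\infty)=0$.

*Monotonicity of $x$.* Let $a_i+b_iY$ be tangents to $f$ at two points $Y=y_1<y_2$. Then $a_i>0$, $0\le b_1\le b_2$, and $x(y_i)=b_i/a_i$. If $b_1=b_2$ the tangents coincide. Otherwise they cross at some $Y_*\in[y_1,y_2]$, and

$$
a_1b_2-a_2b_1=(b_2-b_1)(a_1+b_1Y_*)\ge(b_2-b_1)f(y_1)>0 .
$$

In both cases $x(y_1)\le x(y_2)$.

## Appendix B: Proof of the Lemma

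By Eq. (8), $X$ is the average of $x(y)$ over $y<z$ with the positive weight

$$
w(y)=\nu_\uparrow(y)\,(z-y)^{1/2}(q-y)^{-4}.
$$

Since $x$ is nondecreasing, $X\le x(z-0)$, which also gives $X\to0$ as $z\to-\infty$. If $X>0$, then $x$ is not constant on $y<z$, because $x(-\infty)=0$. The inequality is then strict.

For monotonicity we use Chebyshev's covariance identity,

$$
\langle ux\rangle-\langle u\rangle\langle x\rangle=\tfrac12\big\langle\!\big\langle\,[u(y)-u(y')]\,[x(y)-x(y')]\,\big\rangle\!\big\rangle ,
$$

where $y$ and $y'$ are averaged independently. It shows that multiplying the weight by a strictly increasing positive function $u$ strictly raises the average of a nonconstant $x$. A strictly decreasing $u$ lowers it.

- Replacing $q$ by $q'>q$ multiplies $w$ by $[(q-y)/(q'-y)]^4$, which decreases strictly with $y$. Thus $X$ decreases.
- Replacing $z$ by $z'>z$ multiplies $w$ on $y<z$ by $[(z'-y)/(z-y)]^{1/2}$, which increases strictly with $y$. It also adds weight on $(z,z')$, where $x\ge x(z-0)$. Thus $X$ increases.

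Finally, write $y(t)=z-(q-z)\,t/(1-t)$ in the first form of Eq. (8). The functions $\nu_\sigma$ are bounded on the relevant half-line, have one-sided limits, and are continuous outside a countable set. Dominated convergence gives the continuity of $X$. For each $t\in(0,1)$, $y(t)$ tends to $q$ from below as $z\uparrow q$, and to $z$ from below as $q\downarrow z$. This gives the remaining two limits. ∎
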